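\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\DeclareMathOperator{\dist}{dist}

\title[Strichartz estimates and the $L^2$ continuum limit]{Strichartz estimates for higher-order discrete Schr\"odinger equations and their continuum limit in $L^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the centered finite difference discretizations, of arbitrary order, of the cubic nonlinear Schr\"odinger equation on the line and on the circle. Their symbols have inflection points, so the usual Strichartz estimates are not uniform in the mesh size. For this reason, convergence for $L^2$ data has so far required a filter or a modification of the scheme. We prove mesh-uniform Strichartz estimates for the nonlinear lattice flow, at every distance from the inflection points and for data of any size. As applications, we show that the unmodified schemes converge for every $L^2$ datum, and we determine the sharp rate of convergence for $H^s$ data.
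\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Let $\X$ be the line $\R$ or the circle $\T=\R/2\pi\Z$. The cubic equation
\begin{equation}\tag{NLS}\label{NLS}
i\partial_t\psi=-\partial_x^2\psi+\kappa|\psi|^2\psi,\qquad \kappa=\pm1,
\end{equation}
is globally well-posed in $L^2(\X)$, by Tsutsumi \cite{Ts} on the line and by Bourgain \cite{Bo} on the circle. Both proofs rest on Strichartz estimates.

For $0<h\le1$, let $\X_h$ be the lattice $h\Z$ or $h\Z/2\pi\Z$. In the second case $2\pi/h$ is an integer. The lattice Laplacian $\Delta_hu(x)=h^{-2}(u(x+h)-2u(x)+u(x-h))$ has symbol $-h^{-2}(2\sin\frac{hk}2)^2$. The Taylor expansion
$$\theta^2=\sum_{j=1}^\infty\alpha(j)\big(2\sin\tfrac\theta2\big)^{2j},\qquad \alpha(j)=\frac{2((j-1)!)^2}{(2j)!},\qquad|\theta|\le\pi,$$
expresses $-\partial_x^2$ as a formal power series in $\Delta_h$. Keeping $J\ge1$ terms gives
$$\boxed{\quad\cH_J^{(h)}=\sum_{j=1}^J\alpha(j)h^{2j-2}(-\Delta_h)^j\quad}$$
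which is the standard centered difference operator of order $2J$. We are concerned with the equation
\begin{equation}\tag{dNLS}\label{dNLS}
i\partial_tu=\cH_J^{(h)}u+\kappa|u|^2u,\qquad u:\R\times\X_h\to\mathbb C.
\end{equation}
For $J=1$ this is the usual discrete nonlinear Schr\"odinger equation. Its solutions are global and conserve the norm $\|u\|^2=h\sum_x|u(x)|^2$.

A basic question is whether \eqref{dNLS} converges to \eqref{NLS}, as $h\to0$, for all $L^2$ data. For data of finite energy the limit is well understood. Kirkpatrick, Lenzmann and Staffilani \cite{KLS} proved weak convergence, and Hong and Yang \cite{HY} proved strong convergence with rate $h^{1/2}$ for $H^1$ data. See \cite{HKNY} for a periodic problem and \cite{Ch} for smoother data.

For rough data there is an obstruction, identified by Ignat and Zuazua \cite{IZ1}. A smooth periodic symbol must have inflection points, and waves at these frequencies disperse too slowly for Strichartz estimates to hold uniformly in $h$ (see also \cite{SK}). Ignat and Zuazua restored the estimates by changing the scheme, through numerical viscosity or a two-grid filter. For such schemes they proved convergence in $L^2(\R)$ and obtained rates \cite{IZ1,IZ2}. The convergence of the original conservative scheme for $L^2$ data was left open.

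The closest later results that we know are those of Killip, Ouyang, Visan and Wu \cite{KOVW} for the Ablowitz--Ladik system, and of Ouyang \cite{Ou} for \eqref{dNLS} with $J=1$. They treat $L^2$ data on the line without changing the equation, and they allow a second wave at the edge of the band. However, the data are first passed through a frequency cut-off which empties the neighborhood of the inflection points. Filters are also used in the low regularity analysis of time discretizations on the circle \cite{ORS}. In this paper we settle the question for the cubic equation, with no filter, on both the line and the circle.

Our starting point is the work of Hong, Kwak and Yang \cite{HKY} on Taylor truncations of the pseudo-relativistic operator. They use the algebraic structure of a truncated series to locate the zeros of its Hessian. They then decompose the frequency space according to these zeros and derive Strichartz estimates that are uniform in the singular parameter. When the Hessian has no zeros, the estimates lead to a nonlinear approximation theorem. We apply this method to $\cH_J^{(h)}$. Here the Hessian has zeros for every $J$, and the new point is that the resulting loss does not affect the nonlinear approximation.

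\subsection{Strichartz estimates}

The symbol of $\cH_J^{(h)}$ is
$$\Omega(k)=h^{-2}\omega(hk),\qquad\omega(\theta)=\sum_{j=1}^J\alpha(j)\big(2\sin\tfrac\theta2\big)^{2j}.$$
On $\R/2\pi\Z$, the function $\omega''$ has exactly two zeros $\pm\theta_*$ (Lemma \ref{lem:symbol}). We put
$$d(\theta)=\dist(\theta,\{\theta_*,-\theta_*\}).$$
For $0<\rho\le1$, let $P_\rho$ be the Fourier projection onto $\{k:d(hk)+h^{1/2}\ge\rho\}$. Thus $P_\rho$ is the identity when $\rho\le h^{1/2}$.

\begin{theorem}[Uniform Strichartz estimates for \eqref{dNLS}]\label{thm:Str}
Let $J\ge1$ and $m>0$. There is a constant $A=A(J,m)$ such that every solution of \eqref{dNLS} with $\|u(0)\|\le m$ satisfies
\begin{equation}\label{eq:Str}
\|P_\rho u\|_{L^4([-T,T]\times\X_h)}^2+\|u\,P_\rho u\|_{L^2([-T,T]\times\X_h)}\le A\Big(1+\frac T\rho\Big)^{1/2}
\end{equation}
for all $0<h\le1$, $0<\rho\le1$ and $T>0$.
\end{theorem}

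\begin{remark}
\begin{enumerate}
\item Only the norm of the data is restricted. All of the mass may lie at the inflection points.
\item At distance $\rho$ from $\pm\theta_*$, the solution is close to a linear wave for a time of order $\rho$. This remains true under the influence of the more degenerate frequencies, for two reasons. Three waves near $\theta_*$ only generate frequencies near $\theta_*$. Also, the group speed is maximal at $\pm\theta_*$, so the degenerate waves cross all the others transversally.
\item Frequency-dependent time scales are a familiar tool \cite{BGT,KT,CCT}. The passage from one frequency band to the next resembles the long-time Strichartz estimates of Dodson \cite{Do}. In our setting the time scale is set by the size of the Hessian.
\end{enumerate}
\end{remark}

\subsection{Applications to the continuum limit}

Let $\cI_h:L^2(\X_h)\to L^2(\X)$ be interpolation by functions with spectrum in $[-\pi/h,\pi/h)$. It is an isometry.

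\subsubsection{Convergence for $L^2$ data}
For $\psi_0\in L^2(\X)$, define
$$\varepsilon_h(\psi_0)=\big\|\min\{1,h^{2J}\langle D\rangle^{2J+2}\}\psi_0\big\|_{L^2(\X)}.$$
This is the natural bound for the error of the \emph{linear} scheme. It tends to zero as $h\to0$, by dominated convergence.

\begin{theorem}[Continuum limit in $L^2$]\label{thm:limit}
Let $J\ge1$ and $m>0$. Let $\psi$ solve \eqref{NLS} with $\psi(0)=\psi_0$, let $u$ solve \eqref{dNLS}, and suppose that $\|\psi_0\|_{L^2}\le m$ and $\|u(0)\|\le m$. There are constants $A,B$, depending only on $J$ and $m$, such that for all $t\in\R$,
\begin{equation}\label{eq:limit}
\|\cI_hu(t)-\psi(t)\|_{L^2}\le Ae^{B|t|}\Big(\|\cI_hu(0)-\psi_0\|_{L^2}+\varepsilon_h(\psi_0)\Big).
\end{equation}
In particular, if the lattice data converge to $\psi_0$ in $L^2$ as $h\to0$, then the solutions converge to $\psi$ in $C([-T,T];L^2(\X))$ for every $T$.
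\end{theorem}

\begin{remark}
\begin{enumerate}
\item The theorem applies to the cell averages of any $\psi_0\in L^2(\X)$; see \eqref{eq:cell}.
\item The cubic structure and the dimension one are both used in the proof. Ignat and Zuazua consider all $L^2$-subcritical powers, and we make no claim about the other powers or about higher dimensions.
\end{enumerate}
\end{remark}

\subsubsection{The sharp rate of convergence}

\begin{theorem}[Rate of convergence]\label{thm:rate}
Let $J\ge1$ and $0<s\le2J+2$. Suppose that $\psi_0\in H^s(\X)$ and $\|\psi_0\|_{L^2}\le m$. Let $\cI_hu(0)$ be the Fourier projection of $\psi_0$ onto $[-\pi/h,\pi/h)$. When $J=1$, we may instead let $u(0)$ be the cell averages of $\psi_0$. Then, with $A,B$ depending only on $J$ and $m$,
\begin{equation}\label{eq:rate}
\|\cI_hu(t)-\psi(t)\|_{L^2}\le Ae^{B|t|}\,h^{\frac{Js}{J+1}}\|\psi_0\|_{H^s}.
\end{equation}
The exponent is sharp. For each $t>0$ there is $c>0$ such that, for all small $h$, some $\psi_0=\cI_hu(0)$ with $\|\psi_0\|_{H^s}=1$ satisfies $\|\cI_hu(t)-\psi(t)\|_{L^2}\ge ch^{\frac{Js}{J+1}}$.
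\end{theorem}

\begin{remark}
For $J=1$ the rate is $h^{s/2}$. So the unmodified scheme attains the rate obtained in \cite{IZ2} for modified schemes on the line. At $s=1$ it agrees with \cite{HY}.
\end{remark}

\subsection{Organization}
Section 2 contains the analysis of the symbol and two elementary lemmas. Section 3 treats the linear flow, and Theorem \ref{thm:Str} is proved in Section 4. In Section 5 we establish a stability estimate and deduce Theorem \ref{thm:limit}. Theorem \ref{thm:rate} is proved in Section 6.

\section{Preliminaries}

\subsection{Notations}
We fix $J$ and write $\cH=\cH_J^{(h)}$ and $N(u)=|u|^2u$. In Sections 2--4, implicit constants depend only on $J$.
\begin{itemize}
\item Integrals over $\X_h$ are taken with respect to $h$ times counting measure. The norm and inner product of $L^2(\X_h)$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$.
\item The frequency $k$ ranges over $\R/\frac{2\pi}h\Z$ with Lebesgue measure if $\X=\R$. It ranges over $\Z/\frac{2\pi}h\Z$ with counting measure if $\X=\T$. In both cases, the frequencies in an arc of length $\ell$ have measure at most $1+\ell$.
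\item For $E\subset\R/2\pi\Z$, the space $L^2_E$ consists of those $f\in L^2(\X_h)$ with $\widehat f(k)=0$ whenever $hk\notin E$.
\item $\Pi_K$ is the Fourier projection onto $\{|k|\le K\}$ in $L^2(\X)$.
\end{itemize}

\subsection{Hessian of the symbol}

As in \cite{HKY}, the special form of the Taylor coefficients determines the Hessian.

\begin{lemma}\label{lem:symbol}
We have
\begin{equation}\label{eq:hessian}
\omega''(\theta)=2-2\binom{2J}{J}^{-1}\big(2\sin\tfrac\theta2\big)^{2J}.
\end{equation}
The zeros of $\omega''$ in $\R/2\pi\Z$ are $\pm\theta_*$ for some $\theta_*\in[\frac\pi2,\pi)$. Moreover,
\begin{enumerate}
\item $|\omega''(\theta)|\approx d(\theta)$;
\item $\omega'(\theta_*)>0$ and $\omega'(\theta_*)-|\omega'(\theta)|\approx d(\theta)^2$;
\item $\theta^2-\omega(\theta)\approx\theta^{2J+2}$ for $|\theta|\le\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $y=2\sin\frac\theta2$. Then $(y^{2j})''=2j(2j-1)y^{2j-2}-j^2y^{2j}$. Since
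$$(2j+2)(2j+1)\alpha(j+1)=j^2\alpha(j),$$
the sum defining $\omega''$ telescopes to $2-J^2\alpha(J)y^{2J}$. This is \eqref{eq:hessian}.

The right side of \eqref{eq:hessian} has negative derivative on $(0,\pi)$, and $2^J\le\binom{2J}J<4^J$. Hence it has exactly one zero $\theta_*$ in $[0,\pi]$. This zero is simple and lies in $[\frac\pi2,\pi)$, which gives (1).

The odd function $\omega'$ vanishes at $0$ and $\pi$. It increases on $[0,\theta_*]$ and decreases on $[\theta_*,\pi]$. So it is nonnegative on $[0,\pi]$, and (2) follows by integrating (1). Finally, (3) follows by integrating \eqref{eq:hessian} twice from $0$.
\end{proof}

By Lemma \ref{lem:symbol}(2), we can fix an integer $\Lambda\ge4$, with $\Lambda^{-1}<\pi-\theta_*$, such that for every $0<\rho\le1$,
\begin{equation}\label{eq:gap}
|\omega'(\theta_1)-\omega'(\theta_2)|\gs\rho^2
\end{equation}
in each of the following two cases:
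\begin{itemize}
\item[(T1)] $d(\theta_1)\le\rho/\Lambda$ and $d(\theta_2)\ge\rho/2$;
\item[(T2)] $\dist(\theta_1,\theta_*)\le\rho/\Lambda$ and $\dist(\theta_2,-\theta_*)\le\rho/\Lambda$.
\end{itemize}

\subsection{Bilinear estimates and transference}

The first lemma is the usual counting argument; compare \cite{Bo}.

\begin{lemma}\label{lem:count}
Let $f_j\in L^2_{E_j}$ for $j=1,2$, and let $I$ be a bounded interval. Suppose that for all $n$ and $\lambda$ the set
\begin{equation}\label{eq:level}
\big\{k:\ hk\in E_1,\ h(n-k)\in E_2,\ |\Omega(k)+\Omega(n-k)-\lambda|\le|I|^{-1}\big\}
\end{equation}
has measure at most $M$. Then
$$\|e^{-it\cH}f_1\cdot e^{-it\cH}f_2\|_{L^2(I\times\X_h)}^2\ls M|I|\,\|f_1\|^2\|f_2\|^2.$$
\end{lemma}

\begin{proof}
Choose $\phi(t)$ with $|\phi|\ge1$ on $I$, with $\widehat\phi$ supported in $[-|I|^{-1},|I|^{-1}]$, and with $\|\widehat\phi\|_{L^2}^2\ls|I|$. Multiply the product by $\phi$. Its space-time Fourier transform at $(-\lambda,n)$ is a constant times
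$$\int\widehat\phi\big(\Omega(k)+\Omega(n-k)-\lambda\big)\widehat f_1(k)\widehat f_2(n-k)\,dk.$$
Apply the Cauchy--Schwarz inequality on the set \eqref{eq:level}, integrate in $\lambda$ and $n$, and use Plancherel's theorem.
\end{proof}

The second lemma passes from linear waves to waves with a H\"older continuous profile. It is a simple substitute for the atomic spaces used in \cite{KT}.

\begin{lemma}\label{lem:transfer}
Let $I$ be a compact interval and $\gamma\in\{\frac13,\frac12\}$. Suppose that for all intervals $I'\subset I$ and all $f_j\in L^2_{E_j}$,
$$\|e^{-it\cH}f_1\cdot e^{-it\cH}f_2\|_{L^2(I'\times\X_h)}^2\le b\Big(\frac{|I'|}{|I|}\Big)^\gamma\|f_1\|^2\|f_2\|^2.$$
Let $g_j:I\to L^2_{E_j}$ satisfy $\|g_j(t)\|\le a_j$ and $\|g_j(t)-g_j(t')\|\le a_j(|t-t'|/|I|)^{1/2}$. Then
$$\|e^{-it\cH}g_1(t)\cdot e^{-it\cH}g_2(t)\|_{L^2(I\times\X_h)}^2\ls b\,a_1^2a_2^2.$$
\end{lemma}

\begin{proof}
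Divide $I$ into $2^n$ equal intervals. Let $g_j^{(n)}$ be the step function which on each of them takes the value of $g_j$ at the left endpoint. Put $g_{j,0}=g_j^{(0)}$ and $g_{j,n}=g_j^{(n)}-g_j^{(n-1)}$ for $n\ge1$. Then $g_j=\sum_ng_{j,n}$ uniformly on $I$, and $\|g_{j,n}(t)\|\le2^{-n/2}a_j$.

If $n\le n'$, both $g_{1,n}$ and $g_{2,n'}$ are constant on each of the $2^{n'}$ intervals of generation $n'$. Hence
$$\|e^{-it\cH}g_{1,n}\cdot e^{-it\cH}g_{2,n'}\|_{L^2(I\times\X_h)}^2\le2^{n'}\cdot b\,2^{-\gamma n'}\cdot2^{-n-n'}a_1^2a_2^2=b\,2^{-n-\gamma n'}a_1^2a_2^2.$$
The case $n>n'$ is symmetric. The square roots of these bounds are summable.
\end{proof}

\section{Strichartz estimates: Linear case}

Away from the inflection points we use the lower bound on the Hessian.

\begin{proposition}\label{prop:L4}
If $0<|I|\le\rho\le1$, then
$$\|e^{-it\cH}P_\rho f\|_{L^4(I\times\X_h)}^4\ls\Big(\frac{|I|}\rho\Big)^{1/2}\|f\|^4.$$
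\end{proposition}

\begin{proof}
For $\sigma>0$, the set $\{d\ge\sigma\}$ consists of at most two arcs. Let $E$ be one of them. On $E$, the function $\omega''$ has constant sign and $|\omega''|\gs\sigma$.

The conditions $hk\in E$ and $h(n-k)\in E$ confine $k$ to at most two arcs. On these arcs the second derivative of $\Omega(k)+\Omega(n-k)$ has constant sign and size $\gs\sigma$. So the set \eqref{eq:level} lies in at most four arcs, each of length $\ls(\sigma|I|)^{-1/2}$. Lemma \ref{lem:count} and the triangle inequality give
\begin{equation}\label{eq:L4sigma}
\|e^{-it\cH}f\|_{L^4(I\times\X_h)}^4\ls\Big(|I|+\Big(\frac{|I|}\sigma\Big)^{1/2}\Big)\|f\|^4,\qquad f\in L^2_{\{d\ge\sigma\}}.
\end{equation}
Note that $|I|\le(|I|/\rho)^{1/2}$.

If $\rho\ge2h^{1/2}$, the proposition follows from \eqref{eq:L4sigma} with $\sigma=\rho/2$. If $\rho<2h^{1/2}$, we apply \eqref{eq:L4sigma} with $\sigma=h^{1/2}$ to the part of $P_\rho f$ in $\{d\ge h^{1/2}\}$. The remaining frequencies have measure $\ls h^{-1/2}$. For them Lemma \ref{lem:count} gives the bound $|I|h^{-1/2}\ls|I|/\rho\le(|I|/\rho)^{1/2}$.
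\end{proof}

Near the inflection points we use the difference of group velocities instead. We call $(E_1,E_2)$ a \emph{$\rho$-transversal pair} if each $E_j$ is a union of at most two arcs, and either (T1) holds on $E_1\times E_2$ or (T2) holds on $E_1\times E_2$.

\begin{proposition}\label{prop:trans}
Let $(E_1,E_2)$ be a $\rho$-transversal pair, and let $f_j\in L^2_{E_j}$ with $\|f_j\|\le1$. Then
$$\|e^{-it\cH}f_1\cdot e^{-it\cH}f_2\|_{L^2(I\times\X_h)}^2\ls|I|+\min\Big\{\Big(\frac{|I|}\rho\Big)^{1/2},\ \frac{(h|I|)^{1/3}}\rho\Big\}.$$
\end{proposition}

\begin{proof}
The conditions $hk\in E_1$ and $h(n-k)\in E_2$ confine $k$ to a bounded number of arcs, of total length $\ls\rho/h$. By \eqref{eq:gap}, the derivative of $\Omega(k)+\Omega(n-k)$ has size $\gs\rho^2/h$ on each of them. So Lemma \ref{lem:count} applies with
$$M|I|\ls|I|+\min\Big\{\frac h{\rho^2},\ \frac{\rho|I|}h\Big\}.$$
It remains to use $\min\{x,y\}\le x^{1/2}y^{1/2}$ and $\min\{x,y\}\le x^{2/3}y^{1/3}$.
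\end{proof}

\section{Strichartz estimates: Nonlinear case}

\subsection{The function space}

Let $0<\delta\le1$, to be chosen in terms of the mass. For a compact interval $I_0$ and $u\in C^1(I_0;L^2(\X_h))$, put $g(t)=e^{it\cH}u(t)$ and
$$[u]=\sup_{0<\rho\le1}\ \sup_{t\ne t'\in I_0}\Big(\frac{\delta\rho}{|t-t'|}\Big)^{1/2}\|P_\rho(g(t)-g(t'))\|,$$
$$\|u\|_{Y(I_0)}=\sup_{t\in I_0}\|u(t)\|+[u].$$
We write $Y=Y(I_0)$ when the interval is clear. Fourier projections do not increase this norm, and $\|e^{-it\cH}f\|_Y=\|f\|$. Pairs with $|t-t'|\ge\delta\rho$ contribute at most $2\sup_t\|u(t)\|$ to $[u]$.

Given $\rho$, we decompose
\begin{equation}\label{eq:split}
u=P_{\rho/\Lambda}u+u^++u^-,
\end{equation}
where $u^\pm$ is the projection of $u$ onto $\{k:\dist(hk,\pm\theta_*)+h^{1/2}<\rho/\Lambda\}$. These two sets are disjoint. They are empty unless $\rho>\Lambda h^{1/2}$.

\subsection{Multilinear estimates}

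In this subsection $0<\rho\le1$, and $I\subset I_0$ is a compact interval with $|I|\le\delta\rho$. We put
$$\vartheta=\delta^{1/3}\Big(\frac{|I|}{\delta\rho}\Big)^{1/2}.$$
This quantity is unchanged when $|I|$ and $\rho$ are both divided by $\Lambda$. Also $(|I|/\rho)^{1/2}\le\vartheta$.

\begin{lemma}\label{lem:bilinear}
If $\|u\|_Y\le1$ and $\|v\|_Y\le1$, then
\begin{align}
\|P_\rho u\|_{L^4(I\times\X_h)}^4&\ls\vartheta,\label{eq:a}\\
\|u^+v^-\|_{L^2(I\times\X_h)}^2&\ls\vartheta,\label{eq:b}\\
\|u\,P_\rho v\|_{L^2(I\times\X_h)}^2&\ls\vartheta.\label{eq:c}
\end{align}
\end{lemma}

\begin{proof}
Since $|I|\le\delta\rho$, the profile $e^{it\cH}P_\rho u(t)$ satisfies the hypothesis of Lemma \ref{lem:transfer} on $I$ with constant $1$. By Proposition \ref{prop:L4} and H\"older's inequality, that lemma applies with $\gamma=\frac12$ and $b\ls(|I|/\rho)^{1/2}$. This proves \eqref{eq:a}.

Next we claim that
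\begin{equation}\label{eq:claim}
\|u_1u_2\|_{L^2(I\times\X_h)}^2\ls\vartheta
\end{equation}
whenever $\|u_j\|_Y\le1$ and $u_j(t)\in L^2_{E_j}$ for a $\rho$-transversal pair $(E_1,E_2)$. Put $\tau=\delta h^{1/2}$. Since $P_{h^{1/2}}$ is the identity, the profiles of $u_1$ and $u_2$ satisfy the hypothesis of Lemma \ref{lem:transfer} on every interval of length at most $\tau$.

If $|I|\le\tau$, we use the first bound in Proposition \ref{prop:trans}, with $\gamma=\frac12$. This gives $(|I|/\rho)^{1/2}\le\vartheta$.

If $|I|>\tau$, we divide $I$ into at most $2|I|/\tau$ intervals of length at most $\tau$. On each we use the second bound in Proposition \ref{prop:trans}, with $\gamma=\frac13$. Since $(h\tau)^{1/3}=\delta^{1/3}h^{1/2}$, the total is
$$\ls\frac{|I|}\tau\Big(\tau+\frac{\delta^{1/3}h^{1/2}}\rho\Big)=|I|+\delta^{1/3}\frac{|I|}{\delta\rho}\ls\vartheta.$$
This proves \eqref{eq:claim}. Estimate \eqref{eq:b} is the case (T2).

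For \eqref{eq:c}, decompose $u$ by \eqref{eq:split}. If $u^\pm\ne0$, then $\rho>4h^{1/2}$, so that $P_\rho v(t)\in L^2_{\{d\ge\rho/2\}}$. Hence $u^\pm P_\rho v$ is covered by \eqref{eq:claim} in the case (T1). For $P_{\rho/\Lambda}u\cdot P_\rho v$, divide $I$ into $\Lambda$ equal parts. On each part use H\"older's inequality and \eqref{eq:a}, with $\rho/\Lambda$ in place of $\rho$.
\end{proof}

The next estimate is the heart of the paper. Only one of the four functions has to avoid the inflection points.

\begin{proposition}\label{prop:quad}
We have
$$\Big|\int_I\int_{\X_h}u_1\overline{u_2}u_3\,\overline{P_\rho v}\,dx\,dt\Big|\ls\vartheta\,\|u_1\|_Y\|u_2\|_Y\|u_3\|_Y\|v\|_Y.$$
\end{proposition}

\begin{proof}
Normalize the four norms to be $1$. Decompose each $u_j$ by \eqref{eq:split} and expand. There are three kinds of terms. In each of them, let $w_1,w_2,w_3$ denote the three pieces of $u_1,u_2,u_3$, in a suitable order.

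\emph{(1) One piece, say $w_1$, has the form $P_{\rho/\Lambda}u_j$.} The term is at most
\begin{equation}\label{eq:CS}
\|w_1w_2\|_{L^2(I\times\X_h)}\|w_3P_\rho v\|_{L^2(I\times\X_h)}.
\end{equation}
The second factor is $\ls\vartheta^{1/2}$ by \eqref{eq:c}. So is the first, by \eqref{eq:c} with $\rho/\Lambda$ in place of $\rho$, applied on $\Lambda$ equal parts of $I$.

\emph{(2) All pieces have the form $u_j^\pm$, and both signs occur.} Let $w_1,w_2$ have opposite signs. Then \eqref{eq:CS} is $\ls\vartheta$, by \eqref{eq:b} and \eqref{eq:c}.

\emph{(3) All pieces have the form $u_j^\pm$, with the same sign.} A frequency $k=k_1-k_2+k_3$ of $u_1^\pm\overline{u_2^\pm}u_3^\pm$ satisfies
$$\dist(hk,\pm\theta_*)<3\big(\rho/\Lambda-h^{1/2}\big)<\rho-h^{1/2}.$$
So this product is annihilated by $P_\rho$, and the term vanishes.
\end{proof}

Testing against $v=e^{-it\cH}f$ with $\|f\|=1$, we obtain
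\begin{equation}\label{eq:duhamel}
\Big\|P_\rho\int_Ie^{it\cH}(u_1\overline{u_2}u_3)\,dt\Big\|\ls\delta^{1/3}\Big(\frac{|I|}{\delta\rho}\Big)^{1/2}\|u_1\|_Y\|u_2\|_Y\|u_3\|_Y.
\end{equation}

\subsection{Proof of Theorem \ref{thm:Str}}

From now on,
\begin{equation}\label{eq:delta}
\delta=c_0(1+m)^{-6},
\end{equation}
where $c_0=c_0(J)>0$ is sufficiently small. We allow a forcing term, which will be needed in Section 5.

\begin{proposition}\label{prop:apriori}
Let $u\in C^1(I_0;L^2(\X_h))$ satisfy $i\partial_tu=\cH u+\kappa N(u)+F$. If $\|u(t)\|\le m$ and $\|F(t)\|\le m$ on $I_0$, then $\|u\|_{Y(I_0)}\le5m$.
\end{proposition}

\begin{proof}
The profile satisfies $\partial_tg=-ie^{it\cH}(\kappa N(u)+F)$. If $|t-t'|\le\delta\rho$, then $|t-t'|\le\delta(|t-t'|/\delta\rho)^{1/2}$. So \eqref{eq:duhamel} gives
$$\|P_\rho(g(t)-g(t'))\|\le\Big(\frac{|t-t'|}{\delta\rho}\Big)^{1/2}\big(C\delta^{1/3}\|u\|_Y^3+\delta m\big).$$
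Adding the contribution of the pairs with $|t-t'|\ge\delta\rho$, we find
\begin{equation}\label{eq:boot}
\|u\|_Y\le4m+C\delta^{1/3}\|u\|_Y^3.
\end{equation}
This holds on every compact subinterval of $I_0=[t_0,t_1]$.

For fixed $h$, the function $g$ is Lipschitz on $I_0$, say with constant $L$. Extending an interval by a length $\ell$ therefore increases $[u]$ by at most $L\ell^{1/2}$. Hence $t\mapsto\|u\|_{Y([t_0,t])}$ is continuous, and it tends to $\|u(t_0)\|\le m$ as $t\downarrow t_0$.

By \eqref{eq:delta} and \eqref{eq:boot}, the bound $\|u\|_Y\le6m$ implies $\|u\|_Y\le5m$. A continuity argument completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Str}]
By conservation of the norm and Proposition \ref{prop:apriori}, we have $\|u\|_{Y([-T,T])}\le5m$. Divide $[-T,T]$ into at most $1+2T/(\delta\rho)$ intervals of length at most $\delta\rho$. Summing \eqref{eq:a} and \eqref{eq:c} over these intervals gives \eqref{eq:Str}.
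\end{proof}

\section{Application 1: Continuum limit in $L^2$}

In this section $A$ and $B$ depend only on $J$ and $m$, and may change from line to line. By time reversal it suffices to consider $t\ge0$.

\subsection{Stability of non-degenerate approximate solutions}

Near the inflection points, \eqref{eq:duhamel} gives information only for very short times. So we cannot compare two solutions by Duhamel's formula alone. We use the $L^2$ identity for their difference instead. In that identity, every term which survives contains the approximate solution.

\begin{proposition}\label{prop:stab}
Let $u$ solve \eqref{dNLS} with $\|u(0)\|\le m$. Let $U\in C^1([0,T];L^2(\X_h))$ satisfy
$$i\partial_tU=\cH U+\kappa N(U)+F,\qquad U=P_{1/2}U,\qquad\|U(t)\|\le m.$$
Then
$$\sup_{0\le t\le T}\|u(t)-U(t)\|\le Ae^{BT}\Big(\|u(0)-U(0)\|+\sup_{0\le t\le T}\|F(t)\|\Big).$$
\end{proposition}

\begin{proof}
Put $w=u-U$ and $\eta=\sup_t\|F(t)\|$. Since $\|w\|\le2m$, we may assume that $\eta\le m$. Then $u$ and $U$ have $Y$ norm at most $5m$, by Proposition \ref{prop:apriori}.

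Fix an interval $I_0=[t_0,t_1]\subset[0,T]$ of length at most $\delta/2$, and put $S=\sup_{I_0}\|w(t)\|$. We have
$$i\partial_tw=\cH w+\kappa\big(N(u)-N(U)\big)-F,$$
$$N(u)-N(U)=|u|^2w+(u\overline w+w\overline U)U.$$
Arguing as for \eqref{eq:boot}, we get
$$\|w\|_{Y(I_0)}\le3S+C\delta^{1/3}m^2\|w\|_{Y(I_0)}+\delta\eta.$$
If $c_0$ in \eqref{eq:delta} is small, it follows that
\begin{equation}\label{eq:wY}
\|w\|_{Y(I_0)}\le6S+2\eta.
\end{equation}

Next, $\langle\cH w,w\rangle$ and $\langle|u|^2w,w\rangle$ are real. Therefore
$$\frac d{dt}\|w\|^2=-2\kappa\operatorname{Im}\int_{\X_h}\big(w\,\overline u\,w+U\,\overline w\,w\big)\overline U\,dx-2\operatorname{Im}\langle F,w\rangle.$$
Integrate this over $[t_0,t]\subset I_0$. Since $U=P_{1/2}U$, Proposition \ref{prop:quad} applies with $\rho=\frac12$ and $v=U$. Together with \eqref{eq:wY}, it yields
$$S^2\le\|w(t_0)\|^2+C\delta^{1/3}m^2(S+\eta)^2+\delta\eta S.$$
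For small $c_0$ we conclude that $S\le2\|w(t_0)\|+2\eta$. Iterating over at most $1+2T/\delta$ intervals proves the proposition.
\end{proof}

\subsection{Approximation: Proof of Theorem \ref{thm:limit}}

We use the following standard consequences of the $L^2$ theory of \eqref{NLS} on $\R$ and $\T$ \cite{Ts,Bo}; see also \cite{ET}. The $L^2$ norm is conserved. If $\psi$ and $\widetilde\psi$ are solutions with $L^2$ norm at most $m$, and $1\le n\le2J+2$ is an integer, then
\begin{align}
\|\psi(t)-\widetilde\psi(t)\|_{L^2}&\le Ae^{Bt}\|\psi(0)-\widetilde\psi(0)\|_{L^2},\label{eq:lip}\\
\|\psi(t)\|_{H^n}&\le Ae^{Bt}\|\psi(0)\|_{H^n}.\label{eq:persist}
\end{align}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
Write $\varepsilon=\varepsilon_h(\psi_0)$ and $n=2J+2$. As in \cite[Section 5.2]{HKY}, we cut the data at the frequency where the error of the symbol becomes of order one. This is
$$K=h^{-\frac J{J+1}}\in[1,h^{-1}].$$
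By the definition of $\varepsilon$,
$$\|\psi_0-\Pi_K\psi_0\|_{L^2}\le\varepsilon,\qquad h^{2J}\|\Pi_K\psi_0\|_{H^n}\ls\varepsilon.$$
Let $\varphi$ solve \eqref{NLS} with $\varphi(0)=\Pi_K\psi_0$. By \eqref{eq:lip} and \eqref{eq:persist},
\begin{equation}\label{eq:phi}
\|\psi(t)-\varphi(t)\|_{L^2}+h^{2J}\|\varphi(t)\|_{H^n}\le Ae^{Bt}\varepsilon,\qquad\|\varphi(t)\|_{H^1}\le Ae^{Bt}K.
\end{equation}
The cut-off enters only in the construction of a comparison function. It is not applied to $u$.

Put $\Pi=\Pi_{1/h}$ and $U=\Pi\varphi$. Both $U$ and $N(U)$ have spectrum in $\{|k|\le3/h\}$. Since $3<\pi$, restriction to $\X_h$ is an isometry on such functions, with inverse $\cI_h$. We identify them with their restrictions. Then $\|U(t)\|\le m$. Also $U=P_{1/2}U$, because $d(\theta)\ge\frac\pi2-1>\frac12$ for $|\theta|\le1$.

The function $U$ satisfies $i\partial_tU=\cH U+\kappa N(U)+F$, where
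$$F=(-\partial_x^2-\cH)U-\kappa(1-\Pi)N(\varphi)+\kappa\big(N(\varphi)-N(\Pi\varphi)\big).$$
The sum $F$ has spectrum in $\{|k|\le3/h\}$, so its lattice norm equals its norm in $L^2(\X)$.

By Lemma \ref{lem:symbol}(3), the first term has norm $\ls h^{2J}\|\varphi\|_{H^n}$. For the other two we use $\|N(\varphi)\|_{H^n}\ls\|\varphi\|_{L^\infty}^2\|\varphi\|_{H^n}$ and $\|f\|_{L^\infty}^2\ls\|f\|_{L^2}\|f\|_{H^1}$. Their norms are
$$\ls h^n\big(\|\varphi\|_{L^\infty}^2+\|\Pi\varphi\|_{L^\infty}^2\big)\|\varphi\|_{H^n}\ls m\,h^2\|\varphi\|_{H^1}\cdot h^{2J}\|\varphi\|_{H^n}.$$
Since $h^2K\le1$, estimate \eqref{eq:phi} gives $\|F(t)\|\le Ae^{Bt}\varepsilon$.

Moreover $U(0)=\Pi_K\psi_0$, so that $\|u(0)-U(0)\|\le\|\cI_hu(0)-\psi_0\|_{L^2}+\varepsilon$. Proposition \ref{prop:stab} now yields
$$\|u(t)-U(t)\|\le Ae^{Bt}\big(\|\cI_hu(0)-\psi_0\|_{L^2}+\varepsilon\big).$$
Finally, by \eqref{eq:phi},
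$$\|U(t)-\psi(t)\|_{L^2}\le h^n\|\varphi(t)\|_{H^n}+\|\varphi(t)-\psi(t)\|_{L^2}\le Ae^{Bt}\varepsilon.$$
Adding the last two estimates proves \eqref{eq:limit}.
\end{proof}

\section{Application 2: The sharp rate of convergence}

We first consider the cell averages
$$a_hf(x)=\frac1h\int_{-h/2}^{h/2}f(x+y)\,dy,\qquad x\in\X_h.$$
They satisfy $\|a_hf\|\le\|f\|_{L^2}$. On functions with spectrum in $\{|k|\le1/h\}$, the operator $\cI_ha_h$ is the multiplier $\sin(hk/2)/(hk/2)$. Splitting $\psi_0$ at frequency $1/h$, we obtain
\begin{equation}\label{eq:cell}
\|\cI_ha_h\psi_0-\psi_0\|_{L^2}\ls\big\|\min\{1,h^2D^2\}\psi_0\big\|_{L^2}.
\end{equation}
The right side tends to zero for every $\psi_0\in L^2(\X)$.

\begin{proof}[Proof of Theorem \ref{thm:rate}]
\emph{Upper bound.} For both choices of $u(0)$ we have $\|u(0)\|\le m$ and $\|\cI_hu(0)-\psi_0\|_{L^2}\ls\varepsilon_h(\psi_0)$. For the Fourier projection, this holds because $h^{2J}\langle k\rangle^{2J+2}\ge1$ when $|k|\ge\pi/h$. For the cell averages with $J=1$, it follows from \eqref{eq:cell}. Since $\min\{1,x\}\le x^{s/(2J+2)}$,
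$$\varepsilon_h(\psi_0)\le h^{\frac{Js}{J+1}}\|\psi_0\|_{H^s}.$$
Thus \eqref{eq:rate} follows from Theorem \ref{thm:limit}.

\emph{Lower bound.} Fix $t>0$. Constants may now depend on $t$ and $s$. By Lemma \ref{lem:symbol}(3), we have $k^2-\Omega(k)\approx h^{2J}k^{2J+2}$ for $|k|\le\pi/h$. So for small $h$ there is an integer $k_h\approx h^{-J/(J+1)}$, with $h(k_h+1)\le1$, such that
$$c\le t\big(k^2-\Omega(k)\big)\le1\qquad\text{for }|k-k_h|\le1.$$

Choose $\psi_0$ with spectrum in $[k_h-1,k_h+1]$ and $\|\psi_0\|_{H^s}=1$. Let $u(0)$ be its restriction to $\X_h$. Put $a=\|\psi_0\|_{L^2}$, so that $a\approx h^{Js/(J+1)}$. For the linear wave $U(t')=e^{-it'\cH}u(0)$, Plancherel's theorem gives
$$\|\cI_hU(t)-e^{it\partial_x^2}\psi_0\|_{L^2}\gs a.$$

The spectrum of $U$ has measure at most $3$, so $\|U\|_{L^\infty}\ls a$. Hence $U$ satisfies the hypotheses of Proposition \ref{prop:stab} with $F=-\kappa N(U)$ and $\|F\|\ls a^3$. It follows that $\|u(t)-U(t)\|\ls a^3$. The small data theory of \cite{Ts,Bo} likewise gives $\|\psi(t)-e^{it\partial_x^2}\psi_0\|_{L^2}\ls a^3$.

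Since $a\to0$ as $h\to0$, we conclude that $\|\cI_hu(t)-\psi(t)\|_{L^2}\gs a$ for all small $h$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bo} J. Bourgain, \emph{Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations. I}, Geom. Funct. Anal. \textbf{3} (1993), 107--156.

\bibitem{BGT} N. Burq, P. G\'erard and N. Tzvetkov, \emph{Strichartz inequalities and the nonlinear Schr\"odinger equation on compact manifolds}, Amer. J. Math. \textbf{126} (2004), 569--605.

\bibitem{Ch} Q. Chauleur, \emph{Growth of Sobolev norms and strong convergence for the discrete nonlinear Schr\"odinger equation}, Nonlinear Anal. \textbf{242} (2024).

\bibitem{CCT} M. Christ, J. Colliander and T. Tao, \emph{A priori bounds and weak solutions for the nonlinear Schr\"odinger equation in Sobolev spaces of negative order}, J. Funct. Anal. \textbf{254} (2008), 368--395.

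\bibitem{Do} B. Dodson, \emph{Global well-posedness and scattering for the defocusing, $L^2$-critical nonlinear Schr\"odinger equation when $d\ge3$}, J. Amer. Math. Soc. \textbf{25} (2012), 429--463.

\bibitem{ET} M. B. Erdo\u{g}an and N. Tzirakis, \emph{Dispersive Partial Differential Equations: Wellposedness and Applications}, Cambridge University Press, 2016.

\bibitem{HKNY} Y. Hong, C. Kwak, S. Nakamura and C. Yang, \emph{Finite difference scheme for two-dimensional periodic nonlinear Schr\"odinger equations}, J. Evol. Equ. \textbf{21} (2021), 391--418.

\bibitem{HKY} Y. Hong, C. Kwak and C. Yang, \emph{Strichartz estimates for higher-order Schr\"odinger equations and their applications}, arXiv preprint, June 2021.

\bibitem{HY} Y. Hong and C. Yang, \emph{Strong convergence for discrete nonlinear Schr\"odinger equations in the continuum limit}, SIAM J. Math. Anal. \textbf{51} (2019), 1297--1320; arXiv:1806.07542.

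\bibitem{IZ1} L. I. Ignat and E. Zuazua, \emph{Numerical dispersive schemes for the nonlinear Schr\"odinger equation}, SIAM J. Numer. Anal. \textbf{47} (2009), 1366--1390.

\bibitem{IZ2} L. I. Ignat and E. Zuazua, \emph{Convergence rates for dispersive approximation schemes to nonlinear Schr\"odinger equations}, J. Math. Pures Appl. \textbf{98} (2012), 479--517.

\bibitem{KOVW} R. Killip, Z. Ouyang, M. Visan and L. Wu, \emph{Continuum limit for the Ablowitz--Ladik system}, Nonlinearity \textbf{36} (2023), 3751--3775.

\bibitem{KLS} K. Kirkpatrick, E. Lenzmann and G. Staffilani, \emph{On the continuum limit for discrete NLS with long-range lattice interactions}, Comm. Math. Phys. \textbf{317} (2013), 563--591.

\bibitem{KT} H. Koch and D. Tataru, \emph{A priori bounds for the 1D cubic NLS in negative Sobolev spaces}, Int. Math. Res. Not. (2007), rnm053.

\bibitem{ORS} A. Ostermann, F. Rousset and K. Schratz, \emph{Fourier integrator for periodic NLS: low regularity estimates via discrete Bourgain spaces}, J. Eur. Math. Soc. \textbf{25} (2023), 3913--3952.

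\bibitem{Ou} Z. Ouyang, preprint on the continuum limit of the cubic discrete nonlinear Schr\"odinger equation with $L^2$ data (cited from memory).

\bibitem{SK} A. Stefanov and P. G. Kevrekidis, \emph{Asymptotic behaviour of small solutions for the discrete nonlinear Schr\"odinger and Klein--Gordon equations}, Nonlinearity \textbf{18} (2005), 1841--1857.

\bibitem{Ts} Y. Tsutsumi, \emph{$L^2$-solutions for nonlinear Schr\"odinger equations and nonlinear groups}, Funkcial. Ekvac. \textbf{30} (1987), 115--125.

\end{thebibliography}

\end{document}
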